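\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{teor}[lemma]{\bf Theorem}
\newtheorem{cor}[lemma]{\bf Corollary}
\newtheorem{problem}[lemma]{\bf Problem}

\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\Nrd}{Nrd}

\title[]{On the derived length of groups with the Magnus Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{2mm}

\begin{abstract}
Garonzi and Marion asked whether finite groups with the Magnus Property (MP) have bounded derived length, and Marion and Zalesskii asked whether profinite MP groups are locally finite. We do not settle these questions, but we show that both have a negative answer after either of two natural changes in the hypotheses. First, for every prime $p$ there are finite $p$-groups of every derived length in which the normal closure of a cyclic subgroup determines its conjugacy class. Second, there are nilpotent, locally finite MP groups of every derived length, and their inverse limit is a torsion-free MP group. In the positive direction, we prove that in a finite MP group the exponent and the largest derived length of the normal closure of an element bound each other. As a consequence, a profinite MP group is locally finite if and only if all its elements have solvable normal closure.
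\end{abstract}

\maketitle

\section{Introduction}

For elements $x,y$ of a group $G$ we write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The conjugacy class of $x$ is $x^G$, its normal closure is $\langle x\rangle^G$, and $[x,G]$ is the normal subgroup generated by the commutators $[x,g]$ with $g\in G$. We denote by $G^{(i)}$ the terms of the derived series and by $\dl(G)$ the derived length. In a profinite group, normal closures and quotients are taken in the topological sense.

One says that $G$ has the Magnus Property (MP) if the equality $\langle x\rangle^G=\langle y\rangle^G$ forces $y\in x^G\cup(x^{-1})^G$, and the Strong Magnus Property (SMP) if it forces $y\in x^G$. The name comes from the theorem of Magnus \cite{Magnus} that free groups are MP. Garonzi and Marion \cite{GM} proved that finite MP groups are solvable of Fitting height at most $2$, and Marion and Zalesskii \cite{MZ} proved that finitely generated profinite MP groups are finite. These papers leave the following two questions open.

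\begin{problem}[{\cite[Problem 1.10]{GM}}]\label{pGM}
Is there a bound for the derived length of a finite (S)MP group?
\end{problem}

\begin{problem}[{\cite[Problem 1.7]{MZ}}]\label{pMZ}
Must a profinite MP group be locally finite?
\end{problem}

The first question has an older history, described by Burkett and Lewis \cite{BL}. Finite SMP groups are the CM-groups of Zhmud', who conjectured that they are metabelian, and Berkovich expected a bound on the derived length for the related class of GVZ-groups. The GVZ-groups of large class discussed in \cite{BL} are metabelian, and so are the nilpotent MP groups of large class constructed by Klopsch, Mendon\c{c}a and Petschick \cite{KMP}.

We do not solve Problem \ref{pGM} or Problem \ref{pMZ} as stated. We solve two natural variants of them, and we prove that a positive answer to the first problem gives a positive answer to the second.

Say that $G$ has the \emph{Cyclic Magnus Property} (CMP) if $\langle x\rangle^G=\langle y\rangle^G$ implies that the subgroups $\langle x\rangle$ and $\langle y\rangle$ are conjugate. For torsion-free groups CMP and MP are the same condition, so CMP is an equally faithful way of carrying Magnus' theorem over to finite groups. Conjugacy up to powers is also the form of the property considered for profinite surface groups by Boggi and Zalesskii \cite{BZ}. A finite group is MP exactly when it is CMP and \emph{inverse semi-rational}, the latter meaning that each generator of each cyclic subgroup $\langle x\rangle$ is conjugate to $x$ or to $x^{-1}$. The second condition does not bound the derived length, since the Sylow $2$-subgroups of symmetric groups are rational. Our first theorem shows that CMP does not bound it either.

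\begin{teor}\label{main1}
Let $p$ be any prime. There is a nonsolvable, torsion-free pro-$p$ group on three generators all of whose finite quotients are CMP. In particular, for every $d\geqslant 1$ there is a finite $3$-generated CMP $p$-group of derived length $d$.
\end{teor}

The group in question is a congruence subgroup of the norm one group of the $p$-adic quaternions. Next we keep the Magnus Property in full and replace finiteness by local finiteness.

\begin{teor}\label{main2}
Let $p\in\{2,3\}$. There is a torsion-free MP group $U$, which is SMP when $p=2$, with the following properties.
\begin{enumerate}
\item For every $d\geqslant1$, the quotient $U/U^{(d)}$ is a countable, nilpotent, locally finite $p$-group of derived length $d$. It is MP, and it is SMP when $p=2$.
\item $U$ is the inverse limit of the groups $U/U^{(d)}$.
\item Every finite $p$-group is a section of some $U/U^{(d)}$.
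\end{enumerate}
\end{teor}

Thus the locally finite analogues of both problems have a negative answer, and locally finite nilpotent SMP groups satisfy no common nontrivial law. Our groups come from twisted polynomial rings; they appear in geometric representation theory \cite{Boy}, and the first nonabelian ones are fake Heisenberg groups in the sense of \cite{BD}. The closest earlier result that we know is the construction by Ionin and Semidetnov \cite{IS} of infinite nilpotent Camina groups of arbitrary class. They use a field with a surjective derivation where we use the surjectivity of additive polynomials over $\overline{\mathbb F}_p$.

In a finite MP $p$-group all elements of the coset $x[x,G]$ have the same normal closure, so $|x^G|\geqslant\frac12|[x,G]|$. The finite subgroups of our examples show that the corresponding logarithmic estimate is compatible with any derived length.

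\begin{cor}\label{almost}
For every prime $p$, every $d\geqslant1$ and every $\varepsilon>0$ there is a finite $p$-group $G$ of derived length $d$ such that $|x^G|\geqslant|[x,G]|^{1-\varepsilon}$ for all $x\in G$.
\end{cor}

The remaining results concern finite and profinite MP groups themselves. Let $o(x)$ be the order of $x$, and let $\Omega(n)$ be the number of prime factors of $n$ counted with multiplicity.

\begin{teor}\label{main3}
Let $G$ be a finite MP group.
\begin{enumerate}
\item For every $x\in G$ we have $\dl(\langle x\rangle^G)\leqslant 3\,\Omega(o(x))$.
\item If $\dl(\langle x\rangle^G)\leqslant\ell$ for every $x\in G$, then the exponent of $G$ divides $840^{\,2^\ell(\ell+1)}$.
\end{enumerate}
\end{teor}

This turns Problem \ref{pMZ} into a question about solvability.

\begin{teor}\label{main4}
For a profinite MP group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is locally finite.
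\item Every element of $G$ has finite order.
\item Every element of $G$ has solvable normal closure.
\item $G$ has finite exponent.
\end{enumerate}
\end{teor}

\begin{cor}\label{link}
Solvable profinite MP groups are locally finite, so a bound on the derived length of finite MP groups would answer Problem \ref{pMZ} positively. Moreover, all profinite SMP groups are locally finite if and only if the normal closures of elements of finite SMP groups have bounded derived length.
\end{cor}

By Theorem \ref{main3}, Problem \ref{pGM} has a positive answer if and only if both parts of the following problem do.

\begin{problem}
Do finite (S)MP groups have bounded exponent? Is their derived length bounded in terms of their exponent?
\end{problem}

The article is organized as follows. Section \ref{sfinite} treats normal closures in finite MP groups and contains the proof of Theorem \ref{main3}. Section \ref{sprofinite} deduces Theorem \ref{main4} and Corollary \ref{link}. The quaternion groups of Theorem \ref{main1} are studied in Section \ref{squat}, and Section \ref{sskew} is devoted to Theorem \ref{main2} and Corollary \ref{almost}. Results of \cite{GM} and \cite{MZ} are numbered as in the arXiv versions.

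\section{Normal closures in finite MP groups}\label{sfinite}

We first collect what we need from \cite{GM}.

\begin{lemma}\label{known}
Let $G$ be a finite MP group. Then $G$ is solvable, its quotients are MP, and the primes dividing $|G|$ lie in $\{2,3,5,7\}$. For $p\in\{5,7\}$, the group $G$ has a normal Sylow $p$-subgroup and its chief $p$-factors have order $p$.
\end{lemma}

\begin{proof}
Except for the normality of the Sylow subgroups, this is \cite[Proposition 1.1, Lemma 2.2, Corollaries 1.5 and 1.9]{GM}. By \cite[Theorem 1.2]{GM}, $G/\Phi(G)$ is a subdirect product of copies of
$$C_2,\ C_3,\ S_3,\ A_4,\ \mathrm{AGL}(1,5),\ C_7\rtimes C_3,\ \mathrm{AGL}(1,7),\ C_3^2\rtimes Q_8 .$$
Each of these has a normal Sylow $p$-subgroup for $p\in\{5,7\}$. Hence so does $G/\Phi(G)$, and so does $G$ by the Frattini argument.
\end{proof}

The main point is the case of an element of prime order.

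\begin{prop}\label{primeorder}
If $G$ is a finite MP group and $x\in G$ has prime order $p$, then $\dl(\langle x\rangle^G)\leqslant3$.
\end{prop}

\begin{proof}
Put $N=\langle x\rangle^G$, and let $M$ be the intersection of the subgroups $L<N$ such that $L\trianglelefteq G$ and $N/L$ is a chief factor of $G$. Since $G$ is solvable, $N/M$ is abelian. No element of $xM$ lies in any such $L$, so every element of $xM$ has normal closure $N$. As $G$ is MP, every element of $xM$ has order $p$, and the same then holds for $x^{-1}M=(xM)^{-1}$.

If $p=2$, the relation $(xm)^2=1$ says that $x$ inverts every $m\in M$. So $M$ is abelian and $\dl(N)\leqslant2$.

Let $p=3$, and let $z\in xM\cup x^{-1}M$ and $m\in M$. From $(zm)^3=1$ and $(zm^{-1})^3=1$ we get
$$m^{z^2}m^zm=1\qquad\text{and}\qquad m\,m^zm^{z^2}=1 .$$
Therefore $m$ commutes with $m^z$. In particular, for every $s\in M$, the element $m$ commutes with $m^{xs}$ and with $m^{x^{-1}s}$, hence with $m^s=(m^{xs}m^{x^{-1}s})^{-1}$. Thus $M$ is a $2$-Engel group. By Levi's theorem \cite[12.3.6]{Rob} it has class at most $3$, so it is metabelian and $\dl(N)\leqslant3$.

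Finally let $p\in\{5,7\}$, and let $P$ be the normal Sylow $p$-subgroup of $G$. Since $x$ and $x^2$ have the same normal closure, some element of $G$ conjugates $x$ to $x^{\pm2}$. Taking a suitable power of it, we find a $2$-element $h$ inducing an automorphism of order $4$ on $\langle x\rangle$ if $p=5$, and a $3$-element $h$ inducing one of order $3$ if $p=7$. Set $(g,q)=(h^2,2)$ in the first case and $(g,q)=(h,3)$ in the second. The chief factors of $G$ inside $P$ have order $p$, so $g^q$ centralizes all of them. By coprime action, $g^q$ centralizes $P$.

Let $K=\langle g\rangle^G$. As $[x,g]$ generates $\langle x\rangle$, we have $N\leqslant K\cap P$. Suppose that $g$ commutes with some $1\neq t\in K\cap P$. Then both $g$ and $t$ are powers of $gt$, so $\langle gt\rangle^G=K$ although $o(gt)\neq o(g)$. This contradicts MP. Hence $g$ induces a fixed-point-free automorphism of order $q\in\{2,3\}$ on $K\cap P$. A finite group with such an automorphism is nilpotent of class at most $2$ \cite[Section 10.1]{Gor}, so $\dl(N)\leqslant2$.
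\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For item (1) we argue by induction on $o(x)$, the case $x=1$ being trivial. Let $p$ be a prime dividing $o(x)$. The group $G/\langle x^p\rangle^G$ is MP, and the image of $x$ in it has order $1$ or $p$. Proposition \ref{primeorder} gives
$$(\langle x\rangle^G)^{(3)}\leqslant\langle x^p\rangle^G .$$
Since $\Omega(o(x^p))=\Omega(o(x))-1$, the claim follows.

For item (2), fix a prime $p$ and put $r=(1+p)^2$. Let $s$ be the exponent of $p$ in $r-1$, so that $s=3$ if $p=2$ and $s=1$ otherwise. For every $b\geqslant0$, the exponent of $p$ in $r^{p^b}-1$ is $s+b$.

If $x$ is a $p$-element of $G$, then $x^g=x^{\pm(1+p)}$ for some $g\in G$, and so $x^{g^2}=x^r$. The $r$-th power map is an automorphism of $\langle x\rangle$ of $p$-power order, so it is also induced by the $p$-part of $g^2$. Starting from an arbitrary $p$-element $x_0$, we can therefore choose $p$-elements $x_1,\dots,x_\ell$ with $x_i^{x_{i+1}}=x_i^r$ for $0\leqslant i<\ell$. For all $a,b\geqslant0$ we then have
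\begin{equation}\label{chain}
\big\langle[x_i^{p^a},x_{i+1}^{p^b}]\big\rangle=\big\langle x_i^{p^{a+b+s}}\big\rangle .
\end{equation}

Let $N=\langle x_\ell\rangle^G$. Using \eqref{chain} with $a=0$ and descending on $i$, we see that $x_i^{p^{(\ell-i)s}}\in N$ for $0\leqslant i\leqslant\ell$. Define $a_0=\ell s$ and $a_{j+1}=2a_j+s$, so that $a_j=(2^j(\ell+1)-1)s$. Using \eqref{chain} with $a=b=a_j$ and induction on $j$, we obtain
$$x_i^{p^{a_j}}\in N^{(j)}\qquad\text{whenever } 0\leqslant i\leqslant\ell-j .$$
As $N^{(\ell)}=1$, the order of $x_0$ divides $(p^s)^{2^\ell(\ell+1)}$. By Lemma \ref{known} only the primes $2,3,5,7$ occur, and $2^3\cdot3\cdot5\cdot7=840$.
\end{proof}

\section{Profinite MP groups}\label{sprofinite}

By \cite[Theorem 1.2]{MZ}, the finite quotients of a profinite (S)MP group are (S)MP, so Theorem \ref{main3} applies to each of them.

\begin{proof}[Proof of Theorem \ref{main4}]
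Clearly (1) implies (2). If $x\in G$ has finite order $n$, then the image of $\langle x\rangle^G$ in every finite quotient of $G$ has derived length at most $3\,\Omega(n)$. So (2) implies (3).

Assume (3), and let $X_\ell=\{x\in G:\dl(\langle x\rangle^G)\leqslant\ell\}$. Membership in $X_\ell$ can be tested in the finite quotients of $G$, so $X_\ell$ is closed. These sets cover $G$. By Baire's theorem, some $X_\ell$ contains a coset $x_0V$ of an open normal subgroup $V$. Let $T$ be a transversal for $V$ in $G$, and choose $m$ with $T\subseteq X_m$. Any $y\in G$ can be written as $y=t\cdot x_0^{-1}\cdot x_0v$ with $t\in T$ and $v\in V$. Hence $\langle y\rangle^G$ lies in a product of three normal subgroups of derived lengths at most $m$, $\ell$ and $\ell$, and so $G=X_{m+2\ell}$. Theorem \ref{main3}(2) now bounds the exponents of the finite quotients of $G$, which gives (4).

Finally, assume (4). A finitely generated subgroup of $G$ is then residually finite of finite exponent. It is finite by the solution of the restricted Burnside problem \cite{HH,Ze1,Ze2}, which gives (1).
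\end{proof}

\begin{proof}[Proof of Corollary \ref{link}]
A solvable group satisfies condition (3) of Theorem \ref{main4}. If finite MP groups have bounded derived length, then every profinite MP group is solvable. This proves the first sentence.

If normal closures of elements of finite SMP groups have bounded derived length, then every profinite SMP group satisfies (3) and is locally finite. If they do not, then by Theorem \ref{main3}(1) there is a sequence of finite SMP groups of unbounded exponent. Their Cartesian product is SMP, because elements with the same normal closure are conjugate in each coordinate. It does not have finite exponent, so it is not locally finite by Theorem \ref{main4}.
\end{proof}

\section{Finite CMP groups of large derived length}\label{squat}

Let $p$ be any prime, let $D$ be the quaternion division algebra over $\mathbb Q_p$, and let $v$ be its valuation, normalized by $v(p)=2$. Write $\Nrd$ for the reduced norm and $D_0$ for the space of elements of reduced trace zero. If $X\in D_0$ then $X^2=-\Nrd(X)\in\mathbb Q_p$. For $i\geqslant1$ put
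$$S_i=\{g\in D:\ \Nrd(g)=1,\ v(g-1)\geqslant i\},$$
and let $S=S_6$. The index $6$ is chosen so that one argument covers all primes. From $[g,h]-1=g^{-1}h^{-1}(gh-hg)$ we get $[S_i,S_j]\leqslant S_{i+j}$.

The exponential and logarithm series are mutually inverse isometries between $S$ and the lattice $L=\{X\in D_0:v(X)\geqslant6\}$, and $\log(x^\lambda)=\lambda\log x$ for $x\in S$ and $\lambda\in\mathbb Z_p$. Since $[L,L]\subseteq p^3L$, the group $S$ is a uniform pro-$p$ group of dimension $3$ with Lie algebra $D_0$; see \cite[Chapter 9]{DDMS}. In particular $S$ is torsion-free and topologically $3$-generated. It is not solvable, because the Lie algebra $D_0$ is simple.

The following lemma is a quantitative form of the Skolem--Noether theorem for $D$.

\begin{lemma}\label{SN}
Let $1\neq x\in S$ and $k=v(x-1)$. Every element $y\in xS_{k+12}$ is conjugate in $S$ to $x^\lambda$ for some $\lambda\in\mathbb Z_p^\times$.
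\end{lemma}

\begin{proof}
Put $X=\log x$ and $Y=\log y$, so that $v(X)=v(Y)=k$ and $v(Y-X)\geqslant k+12$. The element
$$Y^2-X^2=Y(Y-X)+(Y-X)X$$
has valuation at least $2k+12$. Hence the scalar $Y^2/X^2$ lies in $1+p^6\mathbb Z_p$, and it equals $\lambda^2$ for some $\lambda\in1+p^5\mathbb Z_p$. Put $Z=\lambda X$. Then $Z^2=Y^2$ and $v(Y-Z)\geqslant k+10$. Define
$$u=(2Z)^{-1}(Z+Y)=1+(2Z)^{-1}(Y-Z).$$
Since $v(2)\leqslant2$, we have $v(u-1)\geqslant8$. The identity $Z(Z+Y)=(Z+Y)Y$ gives $Zu=uY$.

Now $\Nrd(u)\in1+p^4\mathbb Z_p$, so $\Nrd(u)=\mu^2$ for some $\mu\in1+p^3\mathbb Z_p$. The element $g=\mu^{-1}u$ has reduced norm $1$ and satisfies $v(g-1)\geqslant6$, so $g\in S$. Finally $g^{-1}Zg=Y$, and exponentiating gives $(x^\lambda)^g=y$.
\end{proof}

\begin{lemma}\label{coset}
Let $1\neq x\in S$. Every element of $x[x,S]$ is conjugate in $S$ to $x^\lambda$ for some $\lambda\in\mathbb Z_p^\times$.
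\end{lemma}

\begin{proof}
Let $k=v(x-1)$. The subgroup $S_{k+6}/S_{k+12}$ is central in $S/S_{k+12}$, so $g\mapsto[x,g]S_{k+12}$ is a homomorphism from $S$ to $S_{k+6}/S_{k+12}$. Therefore each $t\in[x,S]$ is congruent modulo $S_{k+12}$ to a single commutator $[x,g]$. This means that $xt\in x^gS_{k+12}$, and we apply Lemma \ref{SN} to $x^g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Q$ be a finite quotient of $S$, and let $a,b\in Q$ have the same normal closure $N\neq1$. We have $[a,Q]=[N,Q]=[b,Q]$, and this is a proper subgroup of $N$ because $Q$ is nilpotent. Thus $N/[N,Q]$ is a nontrivial cyclic $p$-group, generated by the image of $a$ and also by the image of $b$. After replacing $a$ by another generator of $\langle a\rangle$, we may assume that $b\in a[a,Q]$.

Lift $a$ to an element $x\in S$. Then $b$ lifts to an element of $x[x,S]$, which by Lemma \ref{coset} is conjugate to $x^\lambda$ with $\lambda\in\mathbb Z_p^\times$. The image of $x^\lambda$ in $Q$ generates $\langle a\rangle$, so $\langle a\rangle$ and $\langle b\rangle$ are conjugate. Hence $Q$ is CMP.

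As $S$ is not solvable, for each $d$ it has a finite quotient $Q$ with $\dl(Q)\geqslant d$. Then $Q/Q^{(d)}$ is a finite quotient of $S$ of derived length exactly $d$.
\end{proof}

\section{Locally finite MP groups}\label{sskew}

Let $p$ be a prime and $K=\overline{\mathbb F}_p$. Let $R$ be the ring of power series $\sum_{i\geqslant0}a_it^i$ over $K$, with multiplication determined by $ta=a^pt$ for $a\in K$. It is a domain, and each $t^kR$ is a two-sided ideal. For $k\geqslant1$ put $U_k=1+t^kR$, and let $U=U_1$. The groups $U_k/U_{k+1}$ are isomorphic to the additive group of $K$.

Let $x\in U_k\setminus U_{k+1}$, say $x\equiv1+at^k \pmod{t^{k+1}R}$ with $a\neq0$. For $g\in U_i$ we have
$$x^g-x=g^{-1}\big((x-1)(g-1)-(g-1)(x-1)\big)\in t^{k+i}R .$$
So $[U_k,U_i]\leqslant U_{k+i}$, and all conjugates of $x$ have the same leading coefficient $a$. For $g=1+bt^i$ the formula gives
\begin{equation}\label{lang}
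x^g\equiv x+\big(ab^{p^k}-a^{p^i}b\big)t^{k+i}\pmod{t^{k+i+1}R}.
\end{equation}

\begin{lemma}\label{classes}
If $x\in U_k\setminus U_{k+1}$ and $j\geqslant1$, then $\{x^g:g\in U_j\}=xU_{k+j}$.
\end{lemma}

\begin{proof}
The inclusion from left to right was noted above. Let $y\in xU_{k+j}=x+t^{k+j}R$. Suppose that $i\geqslant j$ and that some $U_j$-conjugate $x'$ of $x$ satisfies $x'\equiv y\pmod{t^{k+i}R}$; for $i=j$ we can take $x'=x$. The polynomial map $b\mapsto ab^{p^k}-a^{p^i}b$ is nonconstant, so it is surjective on $K$. By \eqref{lang} there is $g_i\in U_i$ with $(x')^{g_i}\equiv y\pmod{t^{k+i+1}R}$. Continuing in this way, we obtain a product $g_jg_{j+1}\cdots$ that converges $t$-adically to an element $g\in U_j$ with $x^g=y$.
\end{proof}

\begin{lemma}\label{sections}
Every finite $p$-group is a section of $U/U_n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $P=\langle g_1,\dots,g_r\rangle$ be a finite $p$-group, and take $n$ so large that the $n$-th power of the augmentation ideal of $\mathbb F_pP$ is zero. Let $A$ be the free associative $\mathbb F_p$-algebra on $X_1,\dots,X_r$ modulo all monomials of degree $n$. The homomorphism $A\to\mathbb F_pP$ given by $X_i\mapsto g_i-1$ maps the group $H=\langle1+X_1,\dots,1+X_r\rangle$ onto $P$.

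Choose $\theta\in K$ of degree at least $p^{n(r+1)}$ over $\mathbb F_p$, and define $A\to R/t^nR$ by $X_i\mapsto\theta^{p^{ni}}t$. For $k<n$, the monomial $X_{i_1}\cdots X_{i_k}$ is sent to $\theta^et^k$, where
$$e=\sum_{j=1}^kp^{ni_j+j-1}<p^{n(r+1)} .$$
The base $p$ expansion of $e$ determines the sequence $(i_1,\dots,i_k)$. So the images of the monomials of degree less than $n$ are linearly independent over $\mathbb F_p$. Hence $A$ embeds in $R/t^nR$, and $H$ embeds in $U/U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Applying Lemma \ref{classes} with $j=k$ shows that every element of $U_{2k}$ is a commutator of two elements of $U_k$. Thus $U_k'=U_{2k}$ and $U^{(d)}=U_{2^d}$. It follows that $U/U^{(d)}$ is nilpotent of derived length $d$, and that item (2) holds. Each $U/U_n$ is the directed union of the finite $p$-groups obtained by taking coefficients in finite subfields of $K$, so it is countable and locally finite. Item (3) follows from Lemma \ref{sections}. The group $U$ has no element of order $p$, since $(1+z)^p=1+z^p$ and $R$ is a domain. It has no element of any other prime order, since it is residually a $p$-group. So $U$ is torsion-free.

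It remains to check the Magnus Property. Let $G$ be $U$ or one of the groups $U/U_n$, and let $G_k$ be the image of $U_k$ in $G$. Take $1\neq x\in G$, say $x\in G_k\setminus G_{k+1}$. Lemma \ref{classes} with $j=1$ gives $x^G=xG_{k+1}$, and hence $\langle x\rangle^G=\langle x\rangle G_{k+1}$. An element $y$ with the same normal closure lies in $\langle x\rangle G_{k+1}\setminus G_{k+1}$. Since $x^p\in G_{k+1}$, this set is $xG_{k+1}=x^G$ if $p=2$, and it is
$$xG_{k+1}\cup x^{-1}G_{k+1}=x^G\cup(x^{-1})^G$$
if $p=3$. So $G$ is SMP in the first case and MP in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
The computation of the derived series above is valid for every prime $p$. Put $n=2^d$ and $q=p^e$. Let $G$ be the subgroup of $U/U_n$ whose elements have coefficients in $\mathbb F_q$, and let $G_k=G\cap(U_k/U_n)$. These groups exhaust $U/U_n$ as $e$ grows in the divisibility order. So we can choose $e>\max\{n,n/\varepsilon\}$ with $\dl(G)=d$.

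Let $x\in G_k\setminus G_{k+1}$ have leading coefficient $a$. For $1\leqslant i\leqslant n-k-1$, the additive map $b\mapsto ab^{p^k}-a^{p^i}b$ on $\mathbb F_q$ has kernel of order at most $p^k$, so its image has order at least $q/p^k$. By \eqref{lang}, each element of the class of $x$ in $G/G_{k+i}$ has at least $q/p^k$ preimages in the class of $x$ in $G/G_{k+i+1}$. Since $[x,G]\leqslant G_{k+1}$ and $|G_{k+1}|=q^{n-k-1}$, we conclude that
$$|x^G|\geqslant(q/p^k)^{n-k-1}=|G_{k+1}|^{1-k/e}\geqslant|[x,G]|^{1-k/e}\geqslant|[x,G]|^{1-\varepsilon}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} M. Boggi, P. Zalesskii. A restricted Magnus property for profinite surface groups. arXiv:1408.5419.

\bibitem{Boy} M. Boyarchenko. Deligne--Lusztig constructions for unipotent and $p$-adic groups. arXiv:1207.5876.

\bibitem{BD} M. Boyarchenko, V. Drinfeld. A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic. arXiv:math/0609769.

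\bibitem{BL} S. T. Burkett, M. L. Lewis. GVZ-groups, flat groups, and CM-groups. arXiv:1909.05841.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal. \emph{Analytic pro-$p$ groups}. Second edition, Cambridge University Press, 1999.

\bibitem{GM} M. Garonzi, C. Marion. On finite groups with the Magnus Property. Bull. London Math. Soc. (2024). arXiv:2310.19575.

\bibitem{Gor} D. Gorenstein. \emph{Finite groups}. Second edition, Chelsea, 1980.

\bibitem{HH} P. Hall, G. Higman. On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem. Proc. London Math. Soc. (3) \textbf{6} (1956), 1--42.

\bibitem{IS} V. Ionin, A. Semidetnov. On some more problems from the Kourovka Notebook. arXiv:2608.29219.

\bibitem{KMP} B. Klopsch, L. Mendon\c{c}a, J. M. Petschick. Free polynilpotent groups and the Magnus property. Forum Math. \textbf{35} (2023), 573--590.

\bibitem{Magnus} W. Magnus. \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz). J. Reine Angew. Math. \textbf{163} (1930), 141--165.

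\bibitem{MZ} C. Marion, P. Zalesskii. On profinite groups with the Magnus Property. arXiv:2412.08470.

\bibitem{Rob} D. J. S. Robinson. \emph{A course in the theory of groups}. Second edition, Springer, 1996.

\bibitem{Ze1} E. Zel'manov. Solution of the restricted Burnside problem for groups of odd exponent. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 42--59.

\bibitem{Ze2} E. Zel'manov. Solution of the restricted Burnside problem for $2$-groups. Mat. Sb. \textbf{182} (1991), 568--592.

\end{thebibliography}

\end{document}
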